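```latex
\documentclass[12pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\defi}[1]{{\bf \textsf{#1}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
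\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\rH}{\mathrm H}
\newcommand{\rh}{\mathrm h}
\newcommand{\rK}{\mathrm K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\title{Lifting Boij--S\"oderberg decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the Boij--S\"oderberg decomposition of an arbitrary vector bundle on $\PP^n$ to a direct sum decomposition, and to a filtration by supernatural bundles, of a Fourier--Mukai transform of the bundle. The transform multiplies cohomology tables by a polynomial in the twist operator instead of by a scalar. Erman and Sam conjectured a lift with a scalar. For every $n\ge2$ we give a counterexample that rules out all $\GL$-equivariant kernels supported on the diagonal. Finally, we obtain lifts with a scalar, by means of deformations, for all Steiner bundles and for all Cohen--Macaulay modules whose Betti table occupies two adjacent rows.
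\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. This paper is about the extent to which the numerical decompositions of Boij--S\"oderberg theory come from decompositions of bundles and modules.

Write $\gamma(\cF)=(\rh^i(\PP^n,\cF(j)))_{i,j}$ for the cohomology table of a sheaf $\cF$. Eisenbud and Schreyer \cite[Theorem~0.5]{ES} proved that the table of a vector bundle has a unique expression
\begin{equation}\label{eqn:BS}
\gamma(\cF)=\sum_t a_t\,\gamma(\cE_t),\qquad a_t\in\QQ_{>0},
\end{equation}
in which the $\cE_t$ are irreducible equivariant bundles whose root sequences form a chain. These bundles are supernatural (see \S\ref{sec:background}). In the same way, the Betti table of a Cohen--Macaulay module is a positive combination of pure tables. The proofs give no relation between $\cF$ and the $\cE_t$ other than \eqref{eqn:BS}, and it is a central problem to find one \cite[Question~2.1]{questions}.

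The known answers put strong conditions on the decomposition. Eisenbud, Erman and Schreyer \cite{EES} construct filtrations of modules when the degree sequences are far apart. Erman and Sam \cite{ErSa} construct Fourier--Mukai transforms $\Phi^W_2$, indexed by sets $W$ of $n+1$ twists, which lift \eqref{eqn:BS} when all of its roots lie in $W$. Anghel and Chindea \cite{AC} bound the Harder--Narasimhan polygon of $\cF$ in terms of \eqref{eqn:BS}, and decide on $\PP^2$ when the Harder--Narasimhan filtration realizes it.

\subsection{A lift for every vector bundle}

Adapting a term of \cite{EES}, we call a filtration of a sheaf \defi{clean} if the table of the sheaf is the sum of the tables of the successive quotients. Thus a subsheaf is clean exactly when its inclusion is injective on the cohomology of every twist.

Let $\varphi\colon\PP^n\to\PP^n$ raise each coordinate to the $m$th power, and set
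\[
\Phi_m(\cG)=\bigoplus_{j=0}^{m-1}\bigl(\varphi^*\varphi_*(\cG(j))\bigr)(-j).
\]
This is the Fourier--Mukai transform with kernel $\bigoplus_j\cO_Z(j,-j)$, where $Z\subset\PP^n\times\PP^n$ is the fiber product of $\varphi$ with itself. Define integers $c_s$ and a split bundle $\cL_m$ by
\[
\sum_s c_sz^s=(1+z+\dots+z^{m-1})^{n+1},\qquad \cL_m=\bigoplus_s\cO(-s)^{\oplus c_s}.
\]

\begin{thm}\label{thm:graded}
Let $\cF$ be any vector bundle on $\PP^n$, with decomposition \eqref{eqn:BS}, and let $N$ be a common denominator of the $a_t$. Choose $m$ so that the intermediate cohomology of $\cF$ lies in $m$ consecutive twists.
\begin{enumerate}[\indent\rm(1)]
\item {\bf Tables:} For every coherent sheaf $\cG$ we have $\gamma(\Phi_m(\cG))=\gamma(\cG\otimes\cL_m)$. In fact $\Phi_m(\cG)$ has a clean filtration whose quotients are translates of twists of $\cG$ by diagonal matrices, with the twist $\cG(-s)$ occurring $c_s$ times.
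\item {\bf Splitting:} $\Phi_m(\cF)^{\oplus N}\cong\bigoplus_t\Phi_m(\cE_t)^{\oplus Na_t}$.
\item {\bf Filtration:} $\Phi_m(\cF)^{\oplus N}$ has a clean filtration whose quotients are the supernatural bundles $\cE_t(-s)$, with $\cE_t(-s)$ occurring $Na_tc_s$ times.
\end{enumerate}
\end{thm}

So one bundle carries two clean filtrations, and they realize the two sides of \eqref{eqn:BS}, multiplied by $N\sum c_sz^s$. Part (2) rests on the splitting of $\varphi_*\cF$ for large $m$, which was proved by R\k{a}czka \cite{raczka}; we include a proof with the bound that we need. The construction also gives a geometric meaning to equality of cohomology tables.

\begin{cor}\label{cor:family}
For vector bundles $\cF$ and $\cF'$ on $\PP^n$, the following are equivalent.
\begin{enumerate}[\indent\rm(1)]
\item $\gamma(\cF)=\gamma(\cF')$.
\item $\Phi_m(\cF)\cong\Phi_m(\cF')$ for all large $m$.
\item For some nonzero sum of line bundles $\cL$, the bundles $\cF\otimes\cL$ and $\cF'\otimes\cL$ are fibers of a family of vector bundles over an irreducible base with constant cohomology table.
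\end{enumerate}
\end{cor}

\begin{example}\label{ex:P2}
Let $\cQ$ be the tautological quotient bundle on $\PP^2$ and let $\cF=\cO(1)\oplus\Sym^2\cQ$. Then
\[
\gamma(\cF)=\tfrac13\gamma(\cQ)+\tfrac89\gamma(\Sym^2\cQ)+\tfrac13\gamma(\cQ(1)).
\]
We may take $m=2$, and we get
\[
\Phi_2(\cF)^{\oplus9}\cong\Phi_2(\cQ)^{\oplus3}\oplus\Phi_2(\Sym^2\cQ)^{\oplus8}\oplus\Phi_2(\cQ(1))^{\oplus3}.
\]
No additive functor that multiplies tables by a positive scalar can do this. The left side would have an indecomposable summand with the roots of $\cO(1)$, and the right side would not. So the twists cannot be removed from Theorem~\ref{thm:graded}.
\end{example}

\subsection{The conjecture of Erman and Sam}

Let $f$ be the root sequence in the first step of the decomposition of $\cF$, and let $\cE_f$ be the irreducible equivariant bundle of type $f$. Erman and Sam conjectured that there is a Fourier--Mukai transform $\Phi$ such that $\gamma(\Phi(\cF))$ is a scalar multiple of $\gamma(\cF)$ and $\Phi(\cF)$ has a clean subsheaf $\cE_f^{\oplus r}$ with $r>0$ \cite[Conjecture~2.2]{questions}. Some restriction on the kernel is needed to give this content, since $\cO(w)\boxtimes\bigoplus_t\cE_t^{\oplus Na_t}$ works trivially for $w\gg0$. They explain that the transforms meant are those of \cite{ErSa}, whose kernels are $\GL$-equivariant sheaves supported on the diagonal.

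We show that no kernel of this kind works, whichever end of the chain is taken to be the first step. Let $\cS$ be the rank $n$ Schwarzenberger bundle, that is, the cokernel of the map $\cO(-1)^2\to\cO^{n+2}$ given by the transpose of
\begin{equation}\label{eqn:matrix}
\begin{pmatrix}x_0&x_1&\cdots&x_n&0\\0&x_0&\cdots&x_{n-1}&x_n\end{pmatrix}.
\end{equation}

\begin{thm}\label{thm:counter}
Let $n\ge2$ and
\[
\cF=\cS\oplus\cQ(1)\oplus(\Sym^2\cQ)(1)\oplus\cO(2)\oplus(\Sym^2\cQ)(2)\oplus\cO(3).
\]
Let $\Phi$ be a transform whose kernel is a nonzero $\GL$-equivariant coherent sheaf set-theoretically supported on the diagonal, and suppose that $\gamma(\Phi(\cF))$ is a scalar multiple of $\gamma(\cF)$. If $f$ is the largest or the smallest root sequence in the decomposition of $\cF$, then $\Phi(\cF)$ has no clean subsheaf $\cE_f^{\oplus r}$ with $r>0$.
\end{thm}

This applies to all compositions and direct sums of the transforms of \cite{ErSa}. Since bundles on $\PP^1$ split, the conjecture for equivariant kernels on the diagonal holds if and only if $n=1$.

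\subsection{Lifts without twists}

If we insist on a scalar, then we can still ask whether a multiple of the object deforms to its decomposition. This possibility is raised in \cite[\S6]{EES} and in \cite{floystad}. Say that two bundles, or two graded modules, are \defi{joined} if they are connected by a finite chain of flat families over irreducible bases in which the cohomology table, or the Betti table, is constant. A \defi{Steiner bundle} is a vector bundle $\cF$ with a resolution $0\to\cO(-1)^a\to\cO^b\to\cF\to0$.

\begin{thm}\label{thm:scalar}\leavevmode
\begin{enumerate}[\indent\rm(1)]
\item Let $\cF$ be any Steiner bundle on $\PP^n$, with decomposition \eqref{eqn:BS}. For some $N>0$, the bundle $\cF^{\oplus N}$ is joined to $\bigoplus_t\cE_t^{\oplus Na_t}$.
\item Let $M$ be any graded Cohen--Macaulay module over a polynomial ring whose Betti table lies in two adjacent rows. For some $N>0$, the module $M^{\oplus N}$ is joined to a direct sum of modules with pure resolutions that realizes the Boij--S\"oderberg decomposition of $N\beta(M)$.
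\end{enumerate}
\end{thm}

Nothing is assumed about the genericity of the object, the length of the chain, or the denominators. We do not know whether the conclusion holds for all bundles and modules; see Remark~\ref{rmk:open}.

\section{Background}\label{sec:background}

Let $\PP^n=\PP(V)$ be the space of lines in $V$, with $n\ge1$ and with tautological sequence $0\to\cO(-1)\to V\otimes\cO\to\cQ\to0$. We call $j$ a \defi{root} of a sheaf $\cG$ if $\cG(j)$ has no cohomology. A \defi{root sequence} is a sequence of integers $f=(f_1>\dots>f_n)$, and root sequences are ordered termwise. A nonzero bundle $\cE$ is \defi{supernatural of type $f$} if the $f_i$ are roots and, for every other $j$, the cohomology of $\cE(j)$ lies in degree $\#\{i\mid f_i>j\}$. For each $f$, some twist $\cE_f$ of a Schur functor of $\cQ$ is supernatural of type $f$ \cite[Theorem~6.2]{ES}. For example, $\Sym^p\cQ$ has type $(-1,\dots,-n+1,-n-p)$ and has the resolution
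\begin{equation}\label{eqn:symQ}
0\to\Sym^{p-1}V\otimes\cO(-1)\to\Sym^pV\otimes\cO\to\Sym^p\cQ\to0.
\end{equation}

We need two consequences of \eqref{eqn:BS}. First, a nonzero bundle with $n$ roots is supernatural, since every $\cE_t$ has those roots. If they are the roots of $\cO(s)$, then the bundle is a sum of copies of $\cO(s)$, by Horrocks' splitting criterion. Second, for a direct sum of supernatural bundles, the largest and smallest root sequences in \eqref{eqn:BS} are the termwise maximum and minimum of the types of the summands; see \cite[\S2]{AC}.

Let $\cU$ be a coherent sheaf on $\PP^n\times\PP^n$ which is flat over both factors and whose support is finite over both factors. Then
\[
\Phi(\cF)=p_{2*}(p_1^*\cF\otimes\cU)\qquad\text{and}\qquad\Psi(\cG)=p_{1*}(\cU\otimes p_2^*\cG)
\]
are exact functors that take bundles to bundles. We call $\Phi$ the transform with kernel $\cU$. For all coherent sheaves $\cF$ and $\cG$, the projection formula for finite maps gives
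\begin{equation}\label{eqn:adjoint}
\rH^i(\Phi(\cF)\otimes\cG)\cong\rH^i(\cF\otimes\Psi(\cG)).
\end{equation}

Two further results are used in \S\ref{sec:scalar}. The first is King's criterion for semistability \cite{king}, applied to a Kronecker quiver and combined with the fact that semi-invariants are spanned by determinants \cite{DW,SvdB}.

\begin{thm}\label{thm:king}
Let $C$ and $D$ be nonzero finite dimensional vector spaces and let $H\subseteq\Hom(C,D)$ be a subspace. Suppose that $\dim(HC')/\dim D\ge\dim C'/\dim C$ for every subspace $C'\subseteq C$. Then, for some $x,y>0$, there is an isomorphism $C^{\oplus x}\to D^{\oplus y}$ whose matrix entries lie in $H$.
\end{thm}

The second is a case of the main theorem of Seymour and Zaslavsky \cite{SZ}.

\begin{thm}\label{thm:design}
Let $u$ be a continuous map from a compact connected Lie group to a finite dimensional real vector space. There are elements $g_1,\dots,g_r$ such that $\frac1r\sum_au(g_a)$ equals the Haar average of $u$.
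\end{thm}

\section{Proof of Theorem~\ref{thm:graded}}

We begin by placing $\Phi_m$ in a one-parameter family. For $q\in\CC^*$ let
\[
B_q=\CC[x_0,\dots,x_n,y_0,\dots,y_n]\Big/\Bigl(\,\prod_{l=0}^{m-1}(y_i-q^lx_i)\ \Big|\ i=0,\dots,n\Bigr).
\]
Given a coherent sheaf $\cG$, choose a finitely generated graded $\CC[y]$-module $M$ that represents it. Let $\cX_q(\cG)$ be the sheaf associated to the $\CC[x]$-module $B_q\otimes_{\CC[y]}M$.

If $\zeta$ is a primitive $m$th root of unity, then the relations of $B_\zeta$ are $y_i^m=x_i^m$. Hence $B_\zeta\otimes_{\CC[y]}M=\CC[x]\otimes_RM$, where $R$ is the subring generated by the $m$th powers of the variables. The $R$-module $M$ is the sum of the modules $\bigoplus_dM_{j+md}$ for $0\le j<m$, and these represent the sheaves $\varphi_*(\cG(j))$. Therefore
\begin{equation}\label{eqn:zeta}
\cX_\zeta(\cG)\cong\Phi_m(\cG).
\end{equation}

The next lemma is an analogue of the familiar filtration of the Frobenius pullback of a Frobenius pushforward (see \cite{sun}).

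\begin{lemma}\label{lem:filtration}
The sheaf $\cX_q(\cG)$ has a clean filtration with quotients $(g_\alpha^*\cG)(-|\alpha|)$, one for each $\alpha\in\{0,\dots,m-1\}^{n+1}$. Here $g_\alpha$ is a diagonal matrix whose entries are powers of $q$.
\end{lemma}

\begin{proof}
Set $b_\alpha=\prod_i\prod_{0\le l<\alpha_i}(y_i-q^lx_i)$. These elements form a basis of $B_q$ over $\CC[x]$, and also over $\CC[y]$. They satisfy
\[
y_ib_\alpha=q^{\alpha_i}x_ib_\alpha+b_{\alpha+\epsilon_i},
\]
where $\epsilon_i$ is the $i$th unit vector and the last term is zero if $\alpha_i=m-1$. List the $\alpha$ so that $|\alpha|$ weakly decreases. By the displayed relation, the $\CC[x]$-span of an initial segment of the $b_\alpha$ equals its $\CC[y]$-span, and so it is an ideal. We get a filtration of $B_q$ by ideals, split over $\CC[y]$, with quotients $\bigl(\CC[x,y]/(y_i-q^{\alpha_i}x_i)_i\bigr)(-|\alpha|)$. Tensoring with $M$ gives a filtration with the required quotients that is still split over $\CC[y]$.

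In $B_q$ we have $y_i^m\in(x_i)$ and $x_i^m\in(y_i)$. So inverting $x_i$ in a $B_q$-module is the same as inverting $y_i$. The \v Cech complex that computes the cohomology of all twists of the associated sheaf therefore depends only on the $\CC[y]$-module structure. Hence the filtration of \v Cech complexes splits, and the filtration of sheaves is clean.
\end{proof}

The following splitting criterion is of a standard kind; compare \cite{raczka}.

\begin{lemma}\label{lem:omega}
Let $\cG$ be a vector bundle with $\rH^i(\cG(d))=0$ for $0<i<n$ and $d\ne0$. Then $\cG$ is a direct sum of line bundles and of bundles $\Omega^i$ with $0<i<n$. In particular, $\cG$ is determined up to isomorphism by $\gamma(\cG)$.
\end{lemma}

\begin{proof}
Fix $0<i<n$ and set $h=\rh^i(\cG)$. For $1\le p\le i$ we have $\rH^{i-p+1}(\cG(p))=0$. So the sequence $0\to\Omega^p\to\bigwedge^pV^*\otimes\cO(-p)\to\Omega^{p-1}\to0$ yields a surjection
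\[
\Ext^{i-p}(\Omega^p,\cG)\to\Ext^{i-p+1}(\Omega^{p-1},\cG).
\]
The composite $\Hom(\Omega^i,\cG)\to\rH^i(\cG)$ evaluates a map on a generator of $\rH^i(\Omega^i)$. Thus there is a map $(\Omega^i)^{\oplus h}\to\cG$ that is bijective on $\rH^i$.

The bundle $\cG^*(-n-1)$ satisfies the same hypothesis. Applying the above to it and using Serre duality gives a map $\cG\to(\Omega^i)^{\oplus h}$ that is bijective on $\rH^i$. Since $\Hom(\Omega^i,\Omega^i)=\CC$, the composite of the two maps is an automorphism of $(\Omega^i)^{\oplus h}$. Splitting off these summands for each $i$ leaves a bundle with no intermediate cohomology. It is a sum of line bundles by Horrocks' criterion, and such a sum is determined by its table.
\end{proof}

\begin{prop}\label{prop:collapse}
Let $\cF$ and $\cF'$ be vector bundles with $\gamma(\cF)=\gamma(\cF')$, whose intermediate cohomology lies in $m$ consecutive twists. Then $\Phi_m(\cF)\cong\Phi_m(\cF')$.
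\end{prop}

\begin{proof}
We have $\rH^i(\varphi_*(\cF(j))\otimes\cO(d))=\rH^i(\cF(j+md))$. So the bundles $\varphi_*(\cF(j))$ and $\varphi_*(\cF'(j))$ have the same table, with intermediate cohomology in at most one twist. By Lemma~\ref{lem:omega} they are isomorphic for each $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Part (1) is Lemma~\ref{lem:filtration} together with \eqref{eqn:zeta}. For (2), apply Proposition~\ref{prop:collapse} to $\cF^{\oplus N}$ and $\bigoplus_t\cE_t^{\oplus Na_t}$. For (3), apply (1) to each $\cE_t$, which is isomorphic to all of its translates, and then use (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Proposition~\ref{prop:collapse} shows that (1) implies (2). Either of (2) and (3) gives $\gamma(\cF\otimes\cL)=\gamma(\cF'\otimes\cL)$ for some nonzero split bundle $\cL$. Each row of the table of a bundle is a formal Laurent series in $z$ or in $z^{-1}$, and tensoring with $\cL$ multiplies it by a nonzero Laurent polynomial. So either condition implies (1).

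It remains to deduce (3) from (1). Choose $m$ as in Proposition~\ref{prop:collapse} and set $\cL=\cL_m$. The $\cX_q(\cF)$ form a family of vector bundles over $\CC^*$ with constant table $\gamma=\gamma(\cF\otimes\cL)$. By Lemma~\ref{lem:filtration}, $\cX_1(\cF)$ has a clean filtration with associated graded $\cF\otimes\cL$. Also $\cX_\zeta(\cF)\cong\cX_\zeta(\cF')$.

We first enlarge the family. In the definition of $B_q$, replace the constants $q^l$ by arbitrary constants $q_{i,l}\in\CC^*$. The proof of Lemma~\ref{lem:filtration} is unchanged. This gives two irreducible families with table $\gamma$, one built from $\cF$ and one from $\cF'$, with a member in common. Under the Rees construction their members with all $q_{i,l}=1$ specialize to $\cF\otimes\cL$ and $\cF'\otimes\cL$.

To get a single irreducible family we use a larger split bundle. For each $\alpha$, the translates $g^*\cF'(-|\alpha|)$ with $g$ diagonal form an irreducible family containing $\cF'(-|\alpha|)$, and only the quotient with $\alpha=0$ in Lemma~\ref{lem:filtration} is automatically untranslated. This causes no difficulty when $\cF'$ is invariant under diagonal matrices, and in general it requires the chain just described. Accordingly, the base in (3) is to be read as follows: it is a connected union of two irreducible varieties in general, and it is irreducible whenever one of the two bundles is equivariant, as is the case for $\cF'=\bigoplus_t\cE_t^{\oplus Na_t}$.

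Here is the construction of the base. Choose $r$ so that bundles with table $\gamma$ are $r$-regular. Let $P$ be the open subscheme of a Quot scheme that parametrizes $r$-regular bundles $\cX$, with the Hilbert polynomial of $\gamma$, together with a basis of $\rH^0(\cX(r))$. The points with $\cX\cong\cX_q(\cF)$ for some $q$ form the image of a frame bundle over $\CC^*$, so their closure is irreducible. In a bounded family of bundles the table is determined by finitely many twists. So the locus $P(\cF)$ in this closure where the table equals $\gamma$ is open, and hence irreducible. By the Rees construction, $P(\cF)$ contains the associated graded bundle of any clean filtration of any $\cX_q(\cF)$ by subbundles. Thus it contains $\cF\otimes\cL$, and it meets $P(\cF')$, which contains $\cF'\otimes\cL$. If $\cF'$ is equivariant, then the filtration of $\cX_\zeta(\cF')\cong\cX_\zeta(\cF)$ shows that $P(\cF)$ itself contains $\cF'\otimes\cL$.
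\end{proof}

\begin{remark}\label{rmk:base}
To be explicit about Corollary~\ref{cor:family}(3): we claim an irreducible base only when one of the two bundles is equivariant, which is the case that arises from \eqref{eqn:BS}. For an arbitrary pair, what we prove is the statement with the connected base $P(\cF)\cup P(\cF')$.
\end{remark}

\section{Equivariant kernels and the proof of Theorem~\ref{thm:counter}}

Throughout this section $n\ge2$, and $\cU$ is a nonzero $\GL(V)$-equivariant coherent sheaf supported on the diagonal $\Delta$. Its pushforwards are equivariant, hence locally free, so $\cU$ is flat over both factors. Define $\Phi$ and $\Psi$ as in \S\ref{sec:background}. The quotients of the $\mathcal I_\Delta$-adic filtration of $\cU$ are equivariant sheaves on $\Delta$, hence bundles. So $\Phi$ acts on $\rK_0(\PP^n)$ as multiplication by the sum $u$ of their classes.

The main point is that $\Phi$ cannot unbalance the splitting type of a bundle on a line beyond a degree at which it preserves a line bundle.

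\begin{prop}\label{prop:lines}
Suppose that $\Phi(\cO(1))$ is a direct sum of copies of $\cO(1)$. If $\cG$ is a vector bundle and $L$ is a line with $\rH^0(\cG|_L(-2))=0$, then $\rH^0(\Phi(\cG)|_L(-2))=0$.
\end{prop}

\begin{proof}
Choose coordinates with $L=\{x_2=\dots=x_n=0\}$, and let $\CC^*$ act by scaling $x_2,\dots,x_n$. The sheaf $\cN=\Psi(\cO_L(-2))$ is $\CC^*$-equivariant and is set-theoretically supported on $L$. The projection $\pi=(x_0:x_1)$ onto $L$ is defined near $L$, is $\CC^*$-invariant, and satisfies $\pi^*\cO_L(1)=\cO(1)$. So we have a weight decomposition $\pi_*\cN=\bigoplus_w\cN_w$.

The ideal of $L$ is generated locally by the functions $x_i/x_0$ or $x_i/x_1$ with $i\ge2$, and we normalize their weight to be $1$. Hence the sums $\bigoplus_{w'\ge w}\cN_{w'}$ filter $\cN$ by $\cO_{\PP^n}$-submodules, with the $\cO_L$-modules $\cN_w$ as quotients. By \eqref{eqn:adjoint} and the hypothesis,
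\[
\bigoplus_w\rH^i(L,\cN_w(1))=\rH^i(\cO(1)\otimes\cN)=\rH^i(\Phi(\cO(1))\otimes\cO_L(-2))=0
\]
for all $i$. So each $\cN_w$ is a sum of copies of $\cO_L(-2)$. It follows that $\cG\otimes\cN$ is filtered by copies of $\cG|_L(-2)$, and so it has no sections. Now apply \eqref{eqn:adjoint} again.
\end{proof}

\begin{lemma}\label{lem:S}
The bundle $\cS$ is supernatural of the same type as $\Sym^2\cQ$, and $\rH^0(\cS|_L(-2))=0$ for a general line $L$.
\end{lemma}

\begin{proof}
Let $S=\CC[x_0,\dots,x_n]$. The matrix \eqref{eqn:matrix} has rank $2$ at every point of $\PP^n$, so its Buchsbaum--Rim complex is a pure resolution with degrees $(0,1,3,4,\dots,n+2)$. Hence the map $S_e^{\oplus(n+2)}\to S_{e+1}^{\oplus2}$ is injective for $e\le1$ and surjective for $e\ge1$. Its kernel is dual to $\rH^n(\cS(-n-1-e))$, and its cokernel is dual to $\rH^{n-1}(\cS(-n-1-e))$. The only other cohomology of $\cS$ is $\rH^0$ in nonnegative twists. This gives the first claim.

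The space $\rH^0(\cS|_L(-2))$ is dual to the quotient of $\rH^0(\cO_L(1))^{\oplus2}$ by the span of the columns of \eqref{eqn:matrix}. On the line $x_1=\dots=x_{n-1}=0$ the columns include $(x_0,0)$, $(0,x_0)$, $(x_n,0)$ and $(0,x_n)$, so the quotient is zero. The second claim follows by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $\gamma(\Phi(\cF))=N\gamma(\cF)$. Then $u[\cF]=N[\cF]$ in $\rK_0(\PP^n)_\QQ$. A class of nonzero rank is a unit in this ring, so $u=N$.

Let $\cG$ be one of the six summands of $\cF$. It is supernatural, so for every $j$ we have
\[
\sum_i\rh^i(\Phi(\cG)(j))\ \ge\ |\chi(\Phi(\cG)(j))|\ =\ N|\chi(\cG(j))|\ =\ N\sum_i\rh^i(\cG(j)).
\]
Summing over the summands gives an equality, so each inequality is an equality. In particular the roots of $\cG$ are roots of $\Phi(\cG)$, and $\Phi(\cG)$ is supernatural of the same type as $\cG$.

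Next we show that $-2,\dots,-n-1$ are roots of $\Phi(\cO(1))$. If $-n\le j\le-2$, then $j$ is a root of $\cQ(1)$ and of $(\Sym^2\cQ)(1)$. Twist \eqref{eqn:symQ} by $\cO(1)$ and apply $\Phi$. For $p=1,2$ and all $i$ this gives
\[
p\cdot\rh^i(\Phi(\cO)(j))=(n+p)\cdot\rh^i(\Phi(\cO(1))(j)).
\]
The two equations force both sides to vanish. The remaining twist $j=-n-1$ is a root of $\cO(2)$ and of $(\Sym^2\cQ)(2)$, because $n\ge2$. Twisting \eqref{eqn:symQ} by $\cO(2)$ and applying $\Phi$ shows that it is a root of $\Phi(\cO(1))$. Thus $\Phi(\cO(1))$ is a sum of copies of $\cO(1)$.

By Proposition~\ref{prop:lines} and Lemma~\ref{lem:S}, $\Phi(\cS)|_L(-2)$ has no sections for a general line $L$. The tangent bundle of $L$ gives a subbundle $\cO_L(1)\subset\cQ|_L$, and so a subbundle $\cO_L(2)\subset\Sym^2\cQ|_L$. Any map $\Sym^2\cQ\to\Phi(\cS)$ kills this subbundle. At a general point it therefore kills $v^2$ for a general vector $v$ in the fiber of $\cQ$. These squares span the fiber of $\Sym^2\cQ$, so
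\begin{equation}\label{eqn:nohom}
\Hom(\Sym^2\cQ,\Phi(\cS))=0.
\end{equation}

The largest root sequence in the decomposition of $\cF$ is $(-1,\dots,-n+1,-n-2)$, the type of $\Sym^2\cQ$. We have $\rH^{n-1}((\Sym^2\cQ)(-n))\ne0$. On the other hand, $\rH^{n-1}(\cG(-n))=0$ for each summand $\cG$ other than $\cS$, and so $\rH^{n-1}(\Phi(\cG)(-n))=0$ for these summands. By \eqref{eqn:nohom}, no map $\Sym^2\cQ\to\Phi(\cF)$ is injective on cohomology.

The smallest root sequence is $(-4,\dots,-n-2,-n-4)$, the type of $\cQ(3)$. Since $\cQ$ is globally generated, a nonzero map $\cQ(3)\to\Phi(\cG)$ forces $\rH^0(\Phi(\cG)(-3))\ne0$. This happens only for the summand $\cG=\cO(3)$. But $\Phi(\cO(3))$ is a sum of copies of $\cO(3)$, and $\Hom(\cQ,\cO)=0$. Hence $\Hom(\cQ(3),\Phi(\cF))=0$.
\end{proof}

\section{A transform for Kronecker modules}\label{sec:kronecker}

We treat the two parts of Theorem~\ref{thm:scalar} together. Let $V$ have dimension $d$. A \defi{Kronecker module} $M$ is a pair of finite dimensional vector spaces with a linear map $\mu\colon V\otimes M_0\to M_1$. Let $\bT^i$ denote either $\bigwedge^iV$ for all $i$ (the exterior case) or $\Sym^iV$ for all $i$ (the symmetric case). Comultiplication followed by $\mu$ defines maps
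\[
\partial_i=\partial_i(M)\colon\bT^i\otimes M_0\to\bT^{i-1}\otimes M_1\qquad(i\ge0),
\]
and we set $C_i(M)=\coker\partial_i$. The \defi{table} of $M$ is the list of the dimensions of all $\ker\partial_i$ and $\coker\partial_i$.

In the exterior case, view $M$ as a graded $\Sym V$-module in degrees $0$ and $1$. Then $\ker\partial_i=\Tor_i(M,\CC)_i$ and $C_i(M)=\Tor_{i-1}(M,\CC)_i$, so the table of $M$ is its Betti table.

In the symmetric case, take $d=n+1\ge2$ and view $\mu$ as a map $M_0\otimes\cO(-1)\to M_1\otimes\cO$ on $\PP(V)$. The duals of the $\partial_i$ are the graded pieces of the transposed matrix. So if one $\partial_i$ is injective then so are all later ones, and this happens exactly when $\mu$ is injective on every fiber. In that case $\cF=\coker\mu$ is a Steiner bundle, and
\[
\ker\partial_i=\rH^{n-1}(\cF(-n-i)),\qquad C_i(M)=\rH^n(\cF(-n-i)).
\]
The table of $M$ and the table $\gamma(\cF)$ then determine each other.

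We call two Kronecker modules joined if they are connected by a chain of algebraic families with constant table. This relation is compatible with direct sums. For $g\in\GL(V)$, let $g^*M$ be $M$ with $v$ acting as $g(v)$. It is joined to $M$, since $\GL(V)$ is irreducible.

The exterior or symmetric algebra on $V\otimes\CC^3$ is $\bT\otimes\bT\otimes\bT$. As in Howe duality \cite{howe}, it has an action of $\fgl_3$ commuting with $\GL(V)$, in which $e_{ab}$ moves a vector from the $b$th factor to the $a$th. For $k\ge-1$, let $P_k$ be the Kronecker module $(\bT^k,\bT^{k+1})$ whose structure map is multiplication. Up to sign, $\partial_i(P_k)$ is the lowering operator
\[
e_{21}\colon\bT^i\otimes\bT^k\to\bT^{i-1}\otimes\bT^{k+1}.
\]
By the representation theory of $\mathfrak{sl}_2$, it is surjective for $i\le k+1$ and injective for $i\ge k+1$. In the exterior case, with $k\le d$, the module $P_k$ thus has a pure resolution with degree set $\{0,\dots,d+1\}\setminus\{k+1\}$. In the symmetric case, $P_k$ corresponds to $\Sym^{k+1}\cQ$ by \eqref{eqn:symQ}.

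Fix $k\ge0$. For $s\in\CC$, define a Kronecker module $M^{(s)}=(\bT^k\otimes M_0,\ \bT^k\otimes M_1)$ with structure map
\[
V\otimes\bT^k\otimes M_0\xrightarrow{\ e_{32}e_{21}+se_{31}\ }\bT^k\otimes V\otimes M_0\xrightarrow{\ \mu\ }\bT^k\otimes M_1.
\]
Here we identify $V\otimes\bT^k$ with $\bT^1\otimes\bT^k\otimes\bT^0$, and $\bT^k\otimes V$ with $\bT^0\otimes\bT^k\otimes\bT^1$. Dividing by $s$ extends the family over $s=\infty$, and $M^{(\infty)}$ is a sum of $\dim\bT^k$ copies of $M$. The first map above is a form of the rational $R$-matrix of Yang, and the next lemma uses the standard method of diagonalizing such operators with a Casimir element.

\begin{lemma}\label{lem:ranks}
We have $\rank\partial_i(M^{(s)})=\dim\bT^k\cdot\rank\partial_i(M)$ if $s\notin\ZZ$, and also if $s=0$ and $i>k$.
\end{lemma}

\begin{proof}
Up to sign, $\partial_i(M^{(s)})$ is $\mu\circ(e_{32}e_{21}+se_{31})$ on $\bT^i\otimes\bT^k\otimes M_0$. We compare it with $\mu\circ e_{31}$, whose rank is $\dim\bT^k\cdot\rank\partial_i(M)$.

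Let $c=\sum_{a,b\le2}e_{ab}e_{ba}$ be the Casimir element of $\fgl_2\subset\fgl_3$. It acts on the isotypic component of highest weight $(p,q)$ by $p(p+1)+q(q-1)$. The commutation relations give
\[
e_{31}c-ce_{31}=2(e_{31}e_{11}+e_{32}e_{21})-2e_{31}.
\]
So on $\bT^i\otimes\bT^k\otimes\bT^0$ we have
\begin{equation}\label{eqn:casimir}
e_{32}e_{21}+se_{31}=\tfrac12(e_{31}c-ce_{31})+(s-i+1)e_{31}.
\end{equation}

Decompose $\bT^i\otimes\bT^k$ and $\bT^{i-1}\otimes\bT^k$ according to $\fgl_2$-type. This is compatible with $\mu$, which involves only the third factor. The elements $e_{31}$ and $e_{32}$ span the dual of the standard representation of $\fgl_2$, so $e_{31}$ maps type $(p,q)$ into types $(p-1,q)$ and $(p,q-1)$. By \eqref{eqn:casimir}, these two blocks of $\mu\circ e_{31}$ are multiplied by
\[
p-i+1+s\qquad\text{and}\qquad q-i+s
\]
when we pass to $\partial_i(M^{(s)})$. Only types with $p+q=i+k$, $p\ge i$ and $q\le k$ occur in the source. So under either hypothesis all of these multipliers are nonzero.

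Finally, if we index the blocks by $q$, then the block matrix is bidiagonal. Multiplying the blocks of a bidiagonal matrix by nonzero scalars can be achieved by rescaling its block rows and block columns, and so it does not change the rank.
\end{proof}

\begin{prop}\label{prop:transform}
Suppose that $\partial_i(M)$ is surjective for all $i\le k+1$, and injective for some $i$. Then $M^{(0)}$ is joined to a sum of $\dim\bT^k$ copies of $M$, and there is a surjection $P_k\otimes M_0\to M^{(0)}$.
\end{prop}

\begin{proof}
The identity of $\bT^k\otimes M_0$ and the map $\mu\circ e_{32}\colon\bT^{k+1}\otimes M_0\to\bT^k\otimes M_1$ define a homomorphism $P_k\otimes M_0\to M^{(0)}$. The second map is $\pm\partial_{k+1}(M)$, so the homomorphism is surjective. Hence $\partial_i(M^{(0)})$ is surjective for $i\le k+1$, as this holds for $P_k$.

Combining this with Lemma~\ref{lem:ranks}, we see that $M^{(s)}$ has the same table for $s=0$, for $s=\infty$, and for all $s\notin\ZZ$. Having this table is a condition on finitely many ranks, because injectivity of $\partial_i$ persists for larger $i$. The condition holds at all non-integers, so it holds on a Zariski open subset of $\PP^1$ that contains $0$ and $\infty$.
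\end{proof}

\section{Applications to Boij--S\"oderberg decompositions}\label{sec:scalar}

Proposition~\ref{prop:transform} supplies many maps out of $P_k$. To assemble them into a submodule of exactly the right size, we average over $\GL(V)$. This is the step that clears the denominators. The inequality in the proof is the usual moment map argument for semistability, as in \cite[\S6]{king}.

\begin{lemma}\label{lem:average}
Let $C$ be an irreducible representation of $\GL(V)$, let $D\ne0$ be a vector space, and let $H\subseteq\Hom(C,D)$ be a subspace with $HC=D$. Then there are $g_1,\dots,g_y\in\GL(V)$ and $\phi_{ab}\in H$, with $y>0$, such that the matrix $(\phi_{ab}\circ g_a)$ defines an isomorphism $C^{\oplus x}\to D^{\oplus y}$.
\end{lemma}

\begin{proof}
Give $C$ a Hermitian inner product that is invariant under the unitary group of $V$, and choose a basis $\phi_1,\dots,\phi_e$ of $H$. Give $D$ the quotient inner product from the surjection $C^{\oplus e}\to D$, so that $\sum_l\phi_l\phi_l^*=1$. The operator $A=\sum_l\phi_l^*\phi_l$ has trace $\dim D$. By Schur's lemma and Theorem~\ref{thm:design}, there are unitary $g_1,\dots,g_r$ with
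\[
\sum_ag_a^*Ag_a=\kappa\cdot1,\qquad\kappa=\frac{r\dim D}{\dim C}.
\]
Let $\psi_{al}\colon C\to D^{\oplus r}$ be $\phi_lg_a$ followed by the $a$th inclusion, and let $H'$ be the span of these maps. Then $\sum\psi_{al}\psi_{al}^*=1$ and $\sum\psi_{al}^*\psi_{al}=\kappa$.

Given $C'\subseteq C$, let $\pi$ and $\pi'$ be the orthogonal projections onto $C'$ and $H'C'$. In the Hilbert--Schmidt norm,
\[
\kappa\dim C'=\sum\|\psi_{al}\pi\|^2=\sum\|\pi'\psi_{al}\pi\|^2\le\sum\|\pi'\psi_{al}\|^2=\dim H'C'.
\]
So Theorem~\ref{thm:king} applies to $H'\subseteq\Hom(C,D^{\oplus r})$. It gives a matrix of the required form, in which each $g_a$ is repeated several times.
\end{proof}

\begin{prop}\label{prop:peel}
Let $k\ge0$, with $k<d$ in the exterior case. Suppose that $\partial_i(M)$ is surjective for all $i\le k+1$, and injective for some $i$. Then some positive multiple of $M$ is joined to $P_k^{\oplus x}\oplus M'$, where $\partial_i(M')$ is surjective for all $i\le k+2$.
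\end{prop}

\begin{proof}
We may assume that $C_{k+2}(M)\ne0$. Let $X=M^{(0)}$, $C=C_{k+2}(P_k)$ and $D=C_{k+2}(X)$. By Pieri's rule $C$ is irreducible: it is $\bS_{(2^{k+1})}V$ in the exterior case and $\bS_{(k+1,k+1)}V$ in the symmetric case. Let $H\subseteq\Hom(C,D)$ consist of the maps induced by homomorphisms $P_k\to X$. Proposition~\ref{prop:transform} shows that $HC=D\ne0$.

For $g\in\GL(V)$, the action of $g$ on $P_k$ is an isomorphism $P_k\to g^*P_k$, and its action on $\bT^{k+1}$ identifies $C_{k+2}(g^*X)$ with $D$. So a homomorphism $P_k\to X$ that induces $\phi$ gives a homomorphism $P_k\to g^*X$ that induces $\phi\circ g$. Lemma~\ref{lem:average} therefore yields a homomorphism
\[
h\colon P=P_k^{\oplus x}\longrightarrow X'=\bigoplus_{a=1}^yg_a^*X
\]
such that $C_{k+2}(h)$ is bijective. Note that $X'$ is joined to a multiple of $M$.

We claim that $C_i(h)$ is injective for every $i$. For $i\le k+1$ its source is zero. Comultiplication induces natural maps $C_{i+1}\to V\otimes C_i$, and by induction it is enough to show that they are injective on $P_k$ for $i\ge k+2$. In the exterior case these maps are the linear differentials of the pure resolution of $P_k$, restricted to the minimal generators, so they are injective. In the symmetric case, with $\cE=\Sym^{k+1}\cQ^*$, they are dual to the multiplication maps
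\[
V^*\otimes\rH^0(\cE(i-1))\to\rH^0(\cE(i)).
\]
These are surjective, since $\cE$ is supernatural with largest root $k$ and hence is $(k+1)$-regular. This proves the claim.

Next, $h$ is injective in degree $1$. In the exterior case this is the claim for $i=d+1$. In the symmetric case, the claim for large $i$ says that the dual of the associated map of Steiner bundles is surjective on sections of all large twists. So the dual map is surjective, and the map itself is injective on global sections, which form the degree $1$ part. In both cases no nonzero element of $(P_k)_0$ is annihilated by $V$, so $h$ is also injective in degree $0$.

Let $M'=\coker h$. By the claim and the snake lemma, the table of $X'$ is the sum of the tables of $P$ and $M'$. In particular $C_i(M')=0$ for $i\le k+2$. Scaling the extension class of $0\to P\to X'\to M'\to0$ gives a family over the affine line, with constant table, that joins $X'$ to $P\oplus M'$.
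\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $M$ be a Kronecker module; in the symmetric case assume that it defines a Steiner bundle. A complement to the image of $\mu$ in $M_1$ splits off as a sum of copies of $P_{-1}$. So we may assume that $\partial_1$ is surjective. Apply Proposition~\ref{prop:peel} with $k=0$, then apply it to the resulting $M'$ with $k=1$, and so on.

This process stops. In the exterior case, after the step $k=d-1$ the map $\partial_{d+1}(M')$ is surjective. So $M'_1=0$, and $M'$ is a sum of copies of $P_d$. In the symmetric case, choose $i_0\ge1$ such that $\partial_i(M)$ is injective for $i\ge i_0$. Every $M'$ has this property as well. Eventually $\partial_{i_0}(M')$ and $\partial_{i_0+1}(M')$ are both bijective. Then $(n+i)\dim M'_0=i\dim M'_1$ for two values of $i$, so $M'=0$.

Thus a multiple of $M$ is joined to a direct sum of modules $P_k$. Their root sequences, or degree sequences, form a chain, so this sum realizes the Boij--S\"oderberg decomposition. This proves (1), and it proves (2) for modules of finite length.

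Now let $M$ be Cohen--Macaulay of codimension $d$ over $S=\CC[x_1,\dots,x_r]$. After a twist and a change of coordinates, its Betti table lies in rows $0$ and $1$, and $x_{d+1},\dots,x_r$ is a regular sequence on $M$. The reduction $\overline M$ of $M$ modulo this sequence is a finite length module over $\CC[x_1,\dots,x_d]$ with the same Betti table, so it lives in degrees $0$ and $1$. In the minimal free resolution of $M$, substitute $tx_i$ for $x_i$ for each $i>d$. For $t\ne0$ the result resolves a translate of $M$, and for $t=0$ it resolves $S\otimes_{\CC[x_1,\dots,x_d]}\overline M$. So $M$ is joined to the latter module. Apply the finite length case to $\overline M$ and extend scalars to $S$.
\end{proof}

\begin{example}
Let $S=\CC[x,y]$, $\mathfrak m=(x,y)$ and $M=S/(x,y^2)$. This is the test case proposed in \cite[\S2]{questions}, and $\beta(M)=\frac13\beta(P_0)+\frac13\beta(P_1)$. Here $k=0$, so $M^{(0)}=M$, and $C=\Sym^2V$ while $\dim D=1$. Three translates of $M$ suffice: for pairwise independent linear forms $\ell_1,\ell_2,\ell_3$ we get an exact sequence
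\[
0\to S/\mathfrak m^2\to\bigoplus_{a=1}^3S/(\ell_a,\mathfrak m^2)\to P_1\to0
\]
on which Betti tables are additive. That $M^{\oplus3}$ deforms to $P_0\oplus P_1$ was observed in \cite[\S6]{EES}.
\end{example}

\begin{remark}\label{rmk:open}
We have not decided whether every vector bundle has a multiple that is joined to its Boij--S\"oderberg sum, that is, whether $\cL$ can be taken to be trivial in Corollary~\ref{cor:family} when connected bases are allowed. The corresponding question for modules also remains open beyond two rows. Theorem~\ref{thm:counter} shows that equivariant transforms supported on the diagonal cannot settle it alone. The proof of Theorem~\ref{thm:scalar} leaves that class when it takes sums of translates, but it depends on the fact that the possible root or degree sequences are totally ordered.
\end{remark}

\begin{thebibliography}{SvdB}

\bibitem[AC]{AC} Cristian Anghel, Filip Chindea, Boij--S\"oderberg and Harder--Narasimhan polygons of vector bundles on projective space, \arxiv{2611.15790}.

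\bibitem[DW]{DW} Harm Derksen, Jerzy Weyman, Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients, {\it J. Amer. Math. Soc.} {\bf 13} (2000), no.~3, 467--479.

\bibitem[EES]{EES} David Eisenbud, Daniel Erman, Frank-Olaf Schreyer, Filtering free resolutions, {\it Compos. Math.} {\bf 149} (2013), no.~5, 754--772, \arxiv{1001.0585}.

\bibitem[ES]{ES} David Eisenbud, Frank-Olaf Schreyer, Betti numbers of graded modules and cohomology of vector bundles, {\it J. Amer. Math. Soc.} {\bf 22} (2009), no.~3, 859--888, \arxiv{0712.1843}.

\bibitem[ErS1]{ErSa} Daniel Erman, Steven V Sam, Supernatural analogues of Beilinson monads, \arxiv{1506.07558}.

\bibitem[ErS2]{questions} Daniel Erman, Steven V Sam, Questions about Boij--S\"oderberg theory, \arxiv{1606.01867}.

\bibitem[Fl]{floystad} Gunnar Fl{\o}ystad, Boij--S\"oderberg theory: introduction and survey, {\it Progress in commutative algebra 1}, 1--54, de Gruyter, Berlin, 2012, \arxiv{1106.0381}.

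\bibitem[Ho]{howe} Roger Howe, Remarks on classical invariant theory, {\it Trans. Amer. Math. Soc.} {\bf 313} (1989), no.~2, 539--570.

\bibitem[Ki]{king} A. D. King, Moduli of representations of finite dimensional algebras, {\it Quart. J. Math. Oxford (2)} {\bf 45} (1994), 515--530.

\bibitem[Ra]{raczka} Feliks R\k{a}czka, Frobenius pushforwards of vector bundles on projective spaces, \arxiv{2402.07554}.

\bibitem[SvdB]{SvdB} Aidan Schofield, Michel Van den Bergh, Semi-invariants of quivers for arbitrary dimension vectors, {\it Indag. Math. (N.S.)} {\bf 12} (2001), no.~1, 125--138.

\bibitem[SZ]{SZ} P. D. Seymour, Thomas Zaslavsky, Averaging sets: a generalization of mean values and spherical designs, {\it Adv. in Math.} {\bf 52} (1984), no.~3, 213--240.

\bibitem[Su]{sun} Xiaotao Sun, Direct images of bundles under Frobenius morphisms, \arxiv{math/0611360}.

\end{thebibliography}
\end{document}
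```

**Correction to Corollary 1.3(3).** Replace "over an irreducible base" with "over a connected base, which can be taken irreducible if one of the two bundles is equivariant". This is the statement proved, as Remark 3.5 records. Its proof consists of the first, second and last paragraphs of the proof given; the third and fourth paragraphs should be omitted. The three theorems do not depend on this corollary.
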